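\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Wqc}{\overline{W}^{\rm qc}}
\newcommand{\Kp}{{\rm(K$_p$)}}
\DeclareMathOperator{\dist}{dist}
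\DeclareMathOperator{\supp}{supp}

\title[Nonlocal membranes with arbitrary horizons]{Membrane limits in nonlocal hyperelasticity for arbitrary horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the membrane limit of hyperelastic energies built on a nonlocal gradient, for every relation between the horizon and the thickness of the film. Engl, Molchanova and Sch\"onberger found this limit when the vertical horizon does not exceed the thickness. We show that for much larger horizons, including fixed ones, their membrane model persists if and only if a marginal of the kernel lies in $L^{p'}$. For fractional kernels of order $s$ this means $(1-s)p>1$. Otherwise the $\Gamma$-limit is constant. In that case the deformations of least norm concentrate on a capacitary profile, and at the scale of this profile the limit is the local membrane energy, even for a fixed horizon. The results hold under a single condition on the kernel, which we prove to be necessary and sufficient for compactness.

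\medskip
\noindent\textsc{MSC (2020):} 49J45 (primary), 74K15, 74A70, 35R11

\medskip
\noindent\textsc{Keywords:} nonlocal gradients, dimension reduction, membrane, $\Gamma$-convergence, traces, capacity
\end{abstract}

\maketitle

\section{Introduction}

In peridynamics, material points interact up to a distance called the horizon. A thin body carries a second length, its thickness, and a reduced theory has to account for the ratio of the two. This paper identifies the membrane limit of nonlocal hyperelasticity for all values of that ratio.

\subsection*{Nonlocal hyperelasticity}
We consider energies $\int W(D_\rho u)\,dx$ in which the deformation gradient is replaced by a nonlocal gradient with radial kernel $\rho$. They go back to state-based peridynamics \cite{SEW07}. Their analysis began with the Riesz fractional gradient \cite{ShS15} and continued with finite horizons \cite{BCM23,CKS23} and general kernels \cite{BMS24,CKS25}.

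Two features matter here. First, $D_\rho u=\nabla(Q*u)$ for an averaging kernel $Q$, and inverting this convolution translates nonlocal problems into local ones \cite{CKS23,CKS25}. Second, on a bounded domain many non-constant functions have zero nonlocal gradient \cite{KrS24}. We call them null functions. Compactness can only hold modulo these.

\subsection*{Dimension reduction}
The local membrane energy was derived by Le Dret and Raoult \cite{LeR95}; see also \cite{BFF00}. Gagliardo seminorms on thin domains are studied in \cite{BrS25,BPS25,BPS26}, where the behavior changes at the order $1/2$. Convolution-type energies with vanishing horizon are treated in \cite{AnT26}, in all regimes of horizon and thickness. These works concern pair interactions inside the film.

The closest work to ours is that of Engl, Molchanova and Sch\"onberger \cite{EMS26}. They introduce gradients $D_{\rho,\delta}$ with an in-plane horizon $\bar\delta$ and a vertical horizon $\delta_3$, and study
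\begin{equation}\label{eq:physical}
 \frac1\e\int_{\omega\times(0,\e)}W(D_{\rho,\delta}w)\,dy .
\end{equation}
Their main result \cite[Theorem~3.1]{EMS26} gives compactness modulo null functions and $\Gamma$-convergence to a membrane energy of the form
\begin{equation}\label{eq:membrane}
 \int_\omega \Wqc(D_{\bar\rho,\bar\delta^0}\bar u)\,d\bar x ,
\end{equation}
with a two-dimensional nonlocal gradient. It requires $\delta_3\le\e$, and the kernel must satisfy the positivity, monotonicity, smoothness and growth hypotheses (H0)--(H4) of that paper. The regime $\delta_3\gg\e$ is left open there. It contains the basic case of a material with a fixed isotropic horizon.

\subsection*{Contributions of the current work}
We remove the restriction on $\delta_3$ and replace (H0)--(H4) by an optimal hypothesis. We rescale the vertical variable by $\max\{\e,\delta_3\}$, which keeps the interaction domain bounded. The rescaled film has thickness $\tau=\e/\max\{\e,\delta_3\}$, so the open regime is $\tau\to0$. For $W$ of $p$-growth, its outcome is decided by the condition
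\begin{equation}\label{eq:trace}
 \int_0^1\Big(\int_t^1 r\rho(r)\,dr\Big)^{p'}dt<\infty .
\end{equation}
For a truncated fractional kernel of order $s$, this reads $(1-s)p>1$, the classical trace condition for $H^{1-s,p}$.

Theorem~\ref{th:main} gives the $\Gamma$-limit and compactness for all horizons. If $\tau\not\to0$, or if \eqref{eq:trace} holds, the limit reduces to \eqref{eq:membrane}. If $\tau\to0$ and \eqref{eq:trace} fails, the limit is the constant $|\omega|\min W$. So the result of \cite{EMS26} extends to all horizons exactly under \eqref{eq:trace}.

Theorem~\ref{th:profile} resolves the degenerate case. There, the deformations of least norm that produce a given strain have the asymptotic form $v(\bar x)g_\tau(x_3)$, where $g_\tau$ solves a one-dimensional capacity problem. As a functional of the amplitude $v$, the $\Gamma$-limit is the \emph{local} membrane energy, whatever the in-plane horizon. In both cases, almost minimizers of suitably stabilized energies converge strongly, with no null functions subtracted (Corollary~\ref{cor:min}).

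Beyond a normalization, our only assumption on the kernel is the inequality \Kp\ of Section~\ref{sec:tools}. It follows from (H0)--(H4). Theorem~\ref{th:necessary} shows that it is necessary for compactness, already in the range $\delta_3\le\e$. For $p=2$ it is equivalent to $\widehat Q>0$ and $|\xi|\widehat Q(\xi)\to\infty$. For $p\ne2$ this Fourier condition is still necessary, but we do not have an equally explicit equivalent of \Kp. As in \cite{EMS26}, no boundary conditions are imposed.

We take from \cite{EMS26} the anisotropic gradients and the strategy of translating a local recovery sequence and correcting it by null functions. The new ingredients are estimates that remain useful as the film shrinks to a plane, the analysis of the capacitary profile, and the converse for the kernel. Section~\ref{sec:tools} develops the tools, and Section~\ref{sec:films} contains the limit theorems.

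\subsection{Notation}
We fix $p\in(1,\infty)$ with conjugate exponent $p'$, and a bounded Lipschitz domain $\omega\subset\R^2$. We set $\Omega=\omega\times(0,1)$ and write $x=(\bar x,x_3)$, $\bar\nabla=(\partial_1,\partial_2)$ and $(f\otimes g)(x)=f(\bar x)g(x_3)$. Functions on $\omega$ are identified with functions on $\Omega$ that do not depend on $x_3$. Deformations take values in $\R^3$; we omit the target space, and linear operators act componentwise. The symbol $\norm{\cdot}_p$ is the $L^p$-norm over the domain of the function, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. A radial function and its radial profile are denoted by the same letter. For $\delta=(\bar\delta,\delta_3)\in[0,1]^2$ we put $T_\delta=\operatorname{diag}(\bar\delta,\bar\delta,\delta_3)$. The parameter $\e\in(0,1]$ runs through a sequence tending to zero, and subsequences are not relabeled.

\section{Anisotropic nonlocal gradients near a thin film}\label{sec:tools}

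Throughout, $\rho\ge0$ is a radial function on $\R^3$ that vanishes outside the unit ball $B_1$ and has integral $3$. The function
\[
 Q(z)=\int_{|z|}^\infty\frac{\rho(r)}r\,dr
\]
satisfies $\norm Q_1=1$ and $|z||\nabla Q(z)|=\rho(z)$. Following \cite{EMS26}, we set
\[
 \Qc_\delta u(x)=\int_{\R^3}Q(z)u(x-T_\delta z)\,dz,\qquad D_{\rho,\delta}=\nabla\Qc_\delta,\qquad \Qc=\Qc_{(1,1)} .
\]
The operator $\Qc_\delta$ is symmetric and has Fourier symbol $\widehat Q(T_\delta\xi)$. On $L^p$ and $L^{p'}$ it is a contraction that depends strongly continuously on $\delta$. We also need the even, integrable marginals
\[
 q(t)=\int_{\R^2}Q(\bar z,t)\,d\bar z=2\pi\int_{|t|}^\infty rQ(r)\,dr,\qquad
 m(t)=\int_{\R^2}\rho(\bar z,t)\,d\bar z=2\pi\int_{|t|}^\infty r\rho(r)\,dr .
\]
Fubini's theorem gives $q(t)=\pi\int_{|t|}^\infty r\rho(r)(1-t^2/r^2)\,dr$. Hence $\frac38m(2t)\le q(t)\le\frac12m(t)$, and \eqref{eq:trace} is equivalent to $q\in L^{p'}(\R)$. Moreover,
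\begin{equation}\label{eq:moments}
 \int_{\R^2}|\bar z|\,Q(\bar z,t)\,d\bar z\le\tfrac12\one_{(-1,1)}(t),\qquad
 \int_{\R^2}|\bar z|\,|\partial_3Q(\bar z,t)|\,d\bar z\le m(t).
\end{equation}

Our hypothesis on the kernel is the following.
\begin{itemize}
\item[\Kp] For every $\eta>0$ there is $C_\eta>0$ such that, for all $u\in C_c^\infty(\R^3)$,
\[
 \norm u_p\le\eta\norm{\bar\nabla\Qc u}_p+C_\eta\big(\norm{\Qc u}_p+\norm{\partial_3\Qc u}_p\big).
\]
\end{itemize}

\begin{lemma}[Admissible kernels]\label{le:kernels}
$(i)$ If $\rho$ satisfies {\rm(H0)--(H4)} of \cite{EMS26}, and $\sigma\in(0,1)$ is the exponent in {\rm(H3)}, then
\begin{equation}\label{eq:quant}
 \norm u_p\le C\big(r^\sigma\norm{\nabla\Qc u}_p+r^{\sigma-1}\norm{\Qc u}_p\big)\quad\text{for all }r\in(0,1],\ u\in C_c^\infty(\R^3).
\end{equation}
In particular, \Kp\ holds.

$(ii)$ Condition \Kp\ implies
\begin{equation}\label{eq:fourier}
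 \widehat Q>0\ \text{on }\R^3\qquad\text{and}\qquad|\xi|\widehat Q(\xi)\to\infty\ \text{as }|\xi|\to\infty .
\end{equation}
For $p=2$ the converse is true.
\end{lemma}

\begin{proof}
$(i)$ The hypotheses give $\rho(r)\ge cr^{-2-\sigma}$ for small $r$. By \cite[Lemmas~4.3, 4.10 and~7.1]{BMS24}, as collected in \cite[Section~2]{CKS25}, the function $\widehat Q$ is then positive and satisfies
\[
 \widehat Q(\xi)\ge c|\xi|^{\sigma-1},\qquad|\partial^\alpha\widehat Q(\xi)|\le C_\alpha|\xi|^{-|\alpha|}\widehat Q(\xi)\qquad\text{for }|\xi|\ge1 .
\]
Thus $|\partial^\alpha(1/\widehat Q)|\le C_\alpha|\xi|^{1-\sigma-|\alpha|}$ there. For the inhomogeneous Littlewood--Paley pieces of $u$, Young's inequality yields
\[
 \norm{\Delta_ju}_p\le C2^{j(1-\sigma)}\norm{\Qc u}_p\quad(j\ge0),\qquad\norm{\Delta_ju}_p\le C2^{-j\sigma}\norm{\nabla\Qc u}_p\quad(j\ge1).
\]
Sum the first bound over $2^j\le1/r$ and the second over $2^j>1/r$.

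$(ii)$ Insert $u=\cos(tx_1)\phi(x/R)$ with $t>0$ into \Kp\ and let $R\to\infty$. This gives $1\le(\eta t+C_\eta)|\widehat Q(te_1)|$. Since $\widehat Q$ is real, radial and continuous with $\widehat Q(0)=1$, we obtain \eqref{eq:fourier}. Conversely, \eqref{eq:fourier} gives $1\le(\eta|\xi|+C_\eta)\widehat Q(\xi)$, and Plancherel's theorem yields (K$_2$).
\end{proof}

\begin{example}[A kernel outside (H0)--(H4)]
Let $\rho(z)=c|z|^{-2}\log(1/|z|)$ on $B_1$. This kernel violates (H3). Since $r^2\rho(r)$ is non-increasing, $Q\le\rho/2$. Two integrations by parts give
\[
 \widehat Q(te_1)=\widehat q(t)=\frac{4\pi}{t^2}\int_0^1(1-\cos tr)\big(\rho(r)-Q(r)\big)\,dr .
\]
This is positive, and at least $ct^{-1}\log t$ for large $t$. So (K$_2$) holds.
\end{example}

The next estimate is a form of the nonlocal Leibniz rule; compare \cite{CKS23,BMS24}.

\begin{lemma}[Commutators]\label{le:comm}
Let $\chi\in C^\infty(\R^3)$ be bounded with $|\nabla\chi|\le L$, and let $\Cc_\chi u=\Qc(\chi u)-\chi\Qc u$. Then
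\[
 \norm{\Cc_\chi u}_{W^{1,p}(\R^3)}\le CL\norm\rho_1\norm u_p\quad\text{for all }u\in L^p(\R^3).
\]
The same holds if $\rho$ is any signed, integrable, radial function vanishing outside $B_1$.
\end{lemma}

\begin{proof}
The operator has the integral kernel $Q(x-y)(\chi(y)-\chi(x))$. It is bounded by $L|Q|(x-y)$, and off the diagonal its $x$-gradient is bounded by $L(|\rho|+|Q|)(x-y)$. The distributional gradient has no part on the diagonal, because $r^3Q(r)\to0$ as $r\to0$. Now use Young's inequality and $\norm Q_1\le\norm\rho_1/3$.
\end{proof}

For the rest of this section we assume \Kp. We first recover from it the translation mechanism of \cite{CKS23,EMS26} in the form that we need.

\begin{proposition}[Translation mechanism]\label{pr:translation}
For every $\delta\in[0,1]^2$ the operator $\Qc_\delta$ is injective on $L^p(\R^3)$, and the following hold with constants independent of $\delta$.
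\begin{itemize}
\item[$(i)$] There is a linear map $\Pc_\delta\colon W^{1,p}(\R^3)\to L^p(\R^3)$ with $\Qc_\delta\Pc_\delta f=f$ and
\begin{equation}\label{eq:P}
 \norm{\Pc_\delta f}_p\le\eta\norm{\bar\nabla f}_p+C_\eta(\norm f_p+\norm{\partial_3f}_p)\quad\text{for all }\eta>0 .
\end{equation}
\item[$(ii)$] Let $\delta_k\to\delta$, and let $(f_k)_k$ be bounded in $W^{1,p}(\R^3)$ with $f_k\to f$ and $\partial_3f_k\to\partial_3f$ in $L^p$. Then $\Pc_{\delta_k}f_k\to\Pc_\delta f$ in $L^p$.
\item[$(iii)$] For $\chi$ as in Lemma~\ref{le:comm} and $u\in L^p(\R^3)$, there is $u_\chi\in L^p(\R^3)$ with $\Qc_\delta u_\chi=\chi\Qc_\delta u$.
\item[$(iv)$] Every $f\in W^{1,p}(\R)$ equals $q*g$ for some $g$ with $\norm g_p\le C\norm f_{W^{1,p}}$. Every $f\in W^{1,p}(\R^2)$ equals $\bar\Qc_{\bar\delta}\bar u$ for some $\bar u\in L^p(\R^2)$, where
\[
 \bar\Qc_{\bar\delta}\bar u(\bar x)=\int_{\R^3}Q(z)\bar u(\bar x-\bar\delta\bar z)\,dz .
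\]
\end{itemize}
\end{proposition}

\begin{proof}
All derivatives of $\widehat Q$ are bounded. By \eqref{eq:fourier}, all derivatives of $1/\widehat Q(T_\delta\xi)$ therefore grow at most polynomially, uniformly in $\delta$. Hence $\Qc_\delta$ is a bijection of the Schwartz space, and by duality it is injective on $L^p$. Let $\Pc_\delta$ be its inverse. For a Schwartz function $f$, the map $\delta\mapsto\Pc_\delta f$ is continuous into the Schwartz space.

$(i)$ By density, \Kp\ holds for Schwartz functions. If $\delta\in(0,1]^2$, apply it to $(\Pc_\delta f)\circ T_\delta$ and use $(\Qc_\delta u)\circ T_\delta=\Qc(u\circ T_\delta)$. Since $\bar\delta,\delta_3\le1$, this gives \eqref{eq:P}. It extends to all $\delta$ by continuity, and to all $f\in W^{1,p}$ by density.

$(ii)$ We have $\Pc_{\delta_k}(f_k-f)\to0$ by \eqref{eq:P}. The convergence $\Pc_{\delta_k}f\to\Pc_\delta f$ follows by density from the Schwartz case.

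$(iii)$ For $\delta=(1,1)$ take $u_\chi=\chi u-\Pc_\delta\Cc_\chi u$. Then $\norm{u_\chi}_p\le C(\norm\chi_\infty+L)\norm u_p$. For $\delta\in(0,1]^2$, apply this to $u\circ T_\delta$ and $\chi\circ T_\delta$, which gives the same bound. For general $\delta$, approximate by positive horizons and take a weak limit in $L^p$.

$(iv)$ For Schwartz functions we have $\Pc_{(0,1)}(\phi\otimes f)=\phi\otimes g$ with $q*g=f$. Likewise, $\Pc_{(\bar\delta,0)}(f\otimes\phi)=\bar u\otimes\phi$ with $\bar\Qc_{\bar\delta}\bar u=f$. Fix $\phi\ne0$ and use \eqref{eq:P} and density.
\end{proof}

We now introduce the film. Given horizons $\delta=\delta(\e)\in[0,1]^2$, let
\begin{equation}\label{eq:scaling}
 \ell=\max\{\e,\delta_3\},\qquad\tau=\frac\e\ell,\qquad\delta^\e=\Big(\bar\delta,\frac{\delta_3}\ell\Big).
\end{equation}
We assume that $\tau\to\tau^0\in[0,1]$ and $\delta^\e\to\delta^0\in[0,1]^2$, which is always true along a subsequence. Note that $\e\le\tau\le1$, and that $\delta_3^\e=1$ whenever $\tau<1$. We distinguish two cases:
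\[
 \text{\emph{regular}: }\ \tau^0>0\ \text{ or }\ q\in L^{p'}(\R);\qquad\quad
 \text{\emph{singular}: }\ \tau^0=0\ \text{ and }\ q\notin L^{p'}(\R).
\]
If $\tau^0=0$, we discard finitely many $\e$ so that $\delta^\e_3=1$. The interaction domains are
\[
 U_\e=\omega\times(0,\tau)+T_{\delta^\e}B_1,\qquad U_0=\omega\times[0,\tau^0]+T_{\delta^0}B_1 .
\]
The nonempty vertical sections of $U_\e$ are the intervals $(-d,\tau+d)$ with $d=\delta_3^\e(1-\dist(\bar x,\omega)^2/\bar\delta^2)^{1/2}$, where $d=\delta_3^\e$ if $\bar\delta=0$. Since $\partial\omega$ and the positive level sets of $\dist(\cdot,\omega)$ have measure zero, $\one_{U_\e}\to\one_{U_0}$ almost everywhere.

The energy depends on $u$ only through the averaged deformation
\[
 A_\e u(x)=(\Qc_{\delta^\e}u)(\bar x,\tau x_3),\qquad x\in\Omega,
\]
and $A_\e u=A_\e(\one_{U_\e}u)$. For $f\in W^{1,p}(\Omega)$ we write
\[
 \bar f=\int_0^1f(\cdot,x_3)\,dx_3,\qquad[f]_\tau=\norm{\bar\nabla f}_p+\tau^{-1}\norm{\partial_3f}_p .
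\]
We define $A_0u(x)=(\Qc_{\delta^0}u)(\bar x,\tau^0x_3)$ whenever this makes sense. It always does for $\varphi\in\Dc:=\bigcap_kW^{k,p}(\R^3)$, and then
\begin{equation}\label{eq:smooth}
 A_\e\varphi\to A_0\varphi\ \text{ in }C^1(\overline\Omega),\qquad\sup_\e\,[A_\e\varphi]_\tau<\infty .
\end{equation}

\begin{lemma}[Convergence of averages]\label{le:averages}
In the regular case, $A_0$ and the $A_\e$ are uniformly bounded operators from $L^p(\R^3)$ to $L^p(\Omega)$. If $u_\e\rightharpoonup u$ in $L^p(\R^3)$, then $A_\e u_\e\rightharpoonup A_0u$ in $L^p(\Omega)$.
\end{lemma}

\begin{proof}
Once the bound is known, it suffices to show $A_\e^*\psi\to A_0^*\psi$ in $L^{p'}$ for $\psi\in C_c(\Omega)$. If $\tau^0>0$, then $\norm{A_\e}\le\tau^{-1/p}$, and $A_\e^*\psi=\Qc_{\delta^\e}(\tau^{-1}\psi(\bar x,x_3/\tau))$ converges uniformly, with supports in a fixed ball.

Let $\tau^0=0$ and put $n_u(t)=\norm{u(\cdot,t)}_{L^p(\R^2)}$. Minkowski's inequality gives
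\begin{equation}\label{eq:slice}
 \norm{\Qc_{(\bar\delta,1)}u(\cdot,t)}_{L^p(\R^2)}\le(q*n_u)(t).
\end{equation}
The right side is at most $\norm q_{p'}\norm u_p$, which proves the bound. By density, it also shows that $t\mapsto\Qc_{\delta^0}u(\cdot,t)$ is continuous into $L^p(\R^2)$. Finally,
\[
 A_\e^*\psi(y)=\int_0^1\!\int_{\R^2}Q(\bar z,\tau t-y_3)\,\psi(\bar y+\bar\delta\bar z,t)\,d\bar z\,dt .
\]
This converges in $L^{p'}$, because $\psi$ is uniformly continuous and translations are continuous in $L^{p'}(\R;L^1(\R^2))$, a space that contains $Q$.
\end{proof}

Our aim is to prescribe $A_\e u_\e$ exactly while controlling $u_\e$. We call a sequence $(v_\e)_\e\subset W^{1,p}(\Omega)$ \emph{admissible with limit $v$} if
\[
 v_\e\to v\ \text{ and }\ \partial_3v_\e\to0\ \text{ in }L^p(\Omega),\qquad\sup_\e\,[v_\e]_\tau<\infty .
\]
In this case $v\in W^{1,p}(\omega)$.

Fix a linear extension operator $E$ from $\omega$ to $\R^2$ that is bounded in $L^p$ and in $W^{1,p}$. Fix also $\zeta\in C_c^\infty(-1,2)$ with $\zeta=1$ on $[0,1]$. Given $f\in W^{1,p}(\Omega)$, reflect $f-\bar f$ across $x_3=0$ and $x_3=1$, multiply by $\zeta(x_3)$, and apply $E$ on each horizontal slice. Call the result $\tilde f$, and set $R_\tau f(x)=\tilde f(\bar x,x_3/\tau)$. Since $\norm{f-\bar f}_p\le\norm{\partial_3f}_p$, we have
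\begin{equation}\label{eq:R}
 \norm{R_\tau f}_p+\norm{\partial_3R_\tau f}_p\le C\tau^{\frac1p-1}\norm{\partial_3f}_p,\qquad
 \norm{R_\tau f}_{W^{1,p}(\R^3)}\le C\tau^{\frac1p}[f]_\tau .
\end{equation}

\begin{lemma}[A right inverse]\label{le:right}
The map $S_\e f=\Pc_{\delta^\e}(E\bar f\otimes\zeta+R_\tau f)$ satisfies $A_\e S_\e f=f$ and
\begin{equation}\label{eq:S}
 \norm{S_\e f}_p\le C\norm{\bar f}_{W^{1,p}(\omega)}+C\tau^{1/p}[f]_\tau .
\end{equation}
If $(v_\e)_\e$ is admissible, then $(S_\e v_\e)_\e$ converges in $L^p(\R^3)$.
\end{lemma}

\begin{proof}
The identity holds by construction, and \eqref{eq:S} follows from \eqref{eq:P} and \eqref{eq:R}. For an admissible sequence, $\tau^{1/p-1}\norm{\partial_3v_\e}_p\to0$. This is clear if $\tau^0>0$, and otherwise the expression is at most $\tau^{1/p}[v_\e]_\tau$. By \eqref{eq:R}, Proposition~\ref{pr:translation}\,$(ii)$ applies and gives $S_\e v_\e\to\Pc_{\delta^0}(Ev\otimes\zeta)$.
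\end{proof}

The following statement extends \cite[Lemma~2.21]{EMS26} to films that shrink to a plane.

\begin{lemma}[Approximation of null functions]\label{le:null}
In the regular case, let $h\in L^p(\R^3)$ satisfy $A_0h=0$. Then there are $h_\e\to h$ in $L^p(\R^3)$ with $A_\e h_\e=0$.
\end{lemma}

\begin{proof}
For $\varphi\in\Dc$, the function $\varphi-S_\e A_\e\varphi$ lies in $\ker A_\e$. By \eqref{eq:smooth} and \eqref{eq:S},
\[
 \limsup_{\e\to0}\dist(h,\ker A_\e)\le\norm{h-\varphi}_p+C\norm{A_0\varphi}_{W^{1,p}(\Omega)},
\]
where $C$ may depend on $\tau^0$. It remains to make the right side arbitrarily small.

We use the segment property of a bounded Lipschitz domain $O\subset\R^n$. There are a finite smooth partition of unity $(\chi_j)_j$ of $\R^n$ with bounded gradients, and vectors $\nu_j$, such that for all small $t>0$ the compact set $\overline O+t\nu_j$ does not meet the closed set $\supp\chi_j\setminus O$. (Take $\nu_j$ pointing inward in boundary charts, and $\nu_j=0$ for the interior and exterior pieces.)

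\textit{Step 1: $\tau^0>0$.} Let $O=\omega\times(0,\tau^0)$. Proposition~\ref{pr:translation}\,$(iii)$ provides $h_j\in L^p$ with $\Qc_{\delta^0}h_j=\chi_j\Qc_{\delta^0}h$, and $\sum_jh_j=h$ by injectivity. The functions $h^t=\sum_jh_j(\cdot+t\nu_j)$ converge to $h$ as $t\to0$. Since $\Qc_{\delta^0}h_j$ vanishes outside $\supp\chi_j\setminus O$, the function $\Qc_{\delta^0}h^t$ vanishes near $\overline O$. A fine mollification $\varphi$ of $h^t$ therefore has $A_0\varphi=0$.

\textit{Step 2: $\tau^0=0$.} The trace $\Tc u=\Qc_{\delta^0}u(\cdot,0)$ is bounded from $L^p(\R^3)$ to $L^p(\R^2)$ and commutes with horizontal translations. Repeat the construction with $O=\omega$, cut-off functions depending only on $\bar x$, and horizontal vectors $\nu_j$. The continuity of slices, shown in the proof of Lemma~\ref{le:averages}, gives $\Tc h_j=\chi_j\Tc h$. Hence $\Tc h^t=0$ near $\overline\omega$.

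Mollifying $h^t$ in $\bar x$ only, we find $h'$ close to $h$ with $\bar\nabla h'\in L^p$ and $\Tc h'=0$ on $\omega$. Let $\varphi_k\in\Dc$ be mollifications of $h'$ in all variables. Then $\varphi_k\to h'$ and $\bar\nabla\varphi_k\to\bar\nabla h'$ in $L^p$. Thus $A_0\varphi_k=\Tc\varphi_k\to0$ in $W^{1,p}(\omega)$.
\end{proof}

The singular case is governed by the quantity
\begin{equation}\label{eq:kappa}
 \kappa=\kappa(\tau)=\min\big\{\norm g_{L^p(\R)}:q*g=1\text{ a.e.\ on }(0,\tau)\big\}.
\end{equation}
Its $p$-th power is a variant of the $L^p$-capacity of the interval for the kernel $q$; compare \cite{AdH96}. The constraint set is closed and affine, and it is nonempty by Proposition~\ref{pr:translation}\,$(iv)$. So there is a unique minimizer $g_\tau$, and it vanishes outside $(-1,1+\tau)$.

We will use the following elementary fact. For $K\in L^1(\R)$, uniformly in $n\in L^p(\R)$,
\begin{equation}\label{eq:small}
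 \norm{K*n}_{L^p(0,\tau)}\le o(1)\norm n_p\quad\text{as }\tau\to0 .
\end{equation}
Indeed, the left side is at most $(\norm{K-\tilde K}_1+\tau^{1/p}\norm{\tilde K}_{p'})\norm n_p$ for every $\tilde K\in C_c(\R)$.

\begin{lemma}[The capacitary profile]\label{le:capacity}
$(i)$ Let $\gamma\in L^p(\R)$, and suppose that $G=q*\gamma$ belongs to $W^{1,p}(0,\tau)$ and has mean $\bar G$ over $(0,\tau)$. Then
\begin{equation}\label{eq:1d}
 \kappa|\bar G|\le\norm\gamma_p+C\norm{G'}_{L^p(0,\tau)} .
\end{equation}

$(ii)$ In the singular case, $\kappa\to0$, $\ \tau^{1/p}=o(\kappa)$, and $\norm{m*|g_\tau|}_p=o(\kappa)$.
\end{lemma}

\begin{proof}
$(i)$ By reflection and a cut-off at scale $\tau$, the function $G-\bar G$ has an extension $H$ from $(0,\tau)$ to $\R$ with
\[
 \tau^{-1}\norm H_p+\norm{H'}_p\le C\norm{G'}_{L^p(0,\tau)} .
\]
Write $H=q*\gamma_1$ as in Proposition~\ref{pr:translation}\,$(iv)$. Then $q*(\gamma-\gamma_1)=\bar G$ on $(0,\tau)$, so $\kappa|\bar G|\le\norm{\gamma-\gamma_1}_p$.

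$(ii)$ Since $q\notin L^{p'}$, for each $\eta>0$ there is $\gamma\in C_c^\infty(\R)$ with $\norm\gamma_p\le\eta$ and $(q*\gamma)(0)=1$. Then \eqref{eq:1d} gives $\limsup\kappa\le\eta$. Next, $\tau^{1/p}=\norm{q*g_\tau}_{L^p(0,\tau)}=o(\kappa)$ by \eqref{eq:small}.

For the last claim, fix $\theta>0$ and split $g_\tau=g^{\rm in}+g^{\rm out}$ with $g^{\rm in}=\one_{(-\theta,\theta)}g_\tau$. The function $q$ is Lipschitz away from the origin. Hence, for $\tau<\theta/2$, the function $q*g^{\rm out}$ and its derivative are bounded by $C_\theta\kappa$ on $(0,\tau)$. Applying \eqref{eq:1d} to $g^{\rm in}$, we obtain
\[
 \kappa(1-C_\theta\kappa)\le\norm{g^{\rm in}}_p+C_\theta\kappa\tau^{1/p}.
\]
Since $\norm{g^{\rm in}}_p^p+\norm{g^{\rm out}}_p^p=\kappa^p$, it follows that $\norm{g^{\rm out}}_p=o(\kappa)$. By H\"older's inequality, $\norm{g_\tau}_1\le((2\theta)^{1/p'}+o(1))\kappa$. As $\theta$ is arbitrary, $\norm{g_\tau}_1=o(\kappa)$. We conclude from
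\[
 \norm{m*|g_\tau|}_p\le\norm{m-\tilde m}_1\,\kappa+\norm{\tilde m}_p\norm{g_\tau}_1\quad\text{for all }\tilde m\in C_c(\R).\qedhere
\]
\end{proof}

\begin{example}[Truncated fractional kernels]\label{ex:fractional}
Let $\rho(z)=\chi(|z|)|z|^{-2-s}$, where $s\in(0,1)$ and $\chi\ge0$ is smooth and non-increasing with support $[0,1]$. Then (H0)--(H4) hold with $\sigma=s$ after normalization \cite[Example~2.1]{EMS26}. Near the origin $q(t)\asymp|t|^{-s}$, so $q\in L^{p'}$ if and only if $(1-s)p>1$. As $\tau\to0$,
\begin{equation}\label{eq:rates}
 \kappa(\tau)\asymp\begin{cases}\tau^{\frac1p-(1-s)}&\text{if }(1-s)p<1,\\ |\log\tau|^{-1/p'}&\text{if }(1-s)p=1.\end{cases}
\end{equation}

For the lower bounds, average the constraint over $(0,\tau)$ to get $1\le\kappa\norm{q*\tau^{-1}\one_{(0,\tau)}}_{p'}$. The function in this norm is supported in $[-1,2]$ and bounded by $C(|t|+\tau)^{-s}$.

For the upper bounds, \eqref{eq:quant} with $r=\tau$ improves the estimate in Proposition~\ref{pr:translation}\,$(iv)$ to $\norm g_p\le C(\tau^s\norm{f'}_p+\tau^{s-1}\norm f_p)$. The choice $f(t)=\zeta(t/\tau)$ settles the first case. The same estimate allows us to replace $C$ by $C\tau^s$ in \eqref{eq:1d}. In the second case, take $\gamma(t)=|t|^{-1/p}\one_{(-1,-\tau)}(t)$. Then $\norm\gamma_p=|\log\tau|^{1/p}$, while $G\ge c|\log\tau|$ and $|G'|\le C/\tau$ on $(0,\tau)$. Hence $c\kappa|\log\tau|\le|\log\tau|^{1/p}+C$.
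\end{example}

The one-dimensional problem \eqref{eq:kappa} also gives a sharp lower bound in three dimensions.

\begin{lemma}[Lower bound for the norm]\label{le:lower}
In the singular case, let $\phi\in C_c^\infty(\omega;\R^3)$. Uniformly over all $u\in L^p(\R^3)$ with $A_\e u\in W^{1,p}(\Omega)$,
\begin{equation}\label{eq:test}
 \Big|\int_\Omega A_\e u\cdot\phi\,dx\Big|\le\big(\norm\phi_{p'}+o(1)\big)\frac{\norm u_p}\kappa+o(1)\,[A_\e u]_\tau .
\end{equation}
In particular, for small $\e$,
\begin{equation}\label{eq:coercive}
 \norm{A_\e u}_p\le C\big([A_\e u]_\tau+\norm u_p/\kappa\big).
\end{equation}
If $(A_\e u_\e)_\e$ is admissible with limit $v$, then
\begin{equation}\label{eq:lower}
 \liminf_{\e\to0}\norm{u_\e}_p/\kappa\ge\norm v_{L^p(\omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
 \gamma(t)=\int_{\R^2}u(\bar x,t)\cdot\phi(\bar x)\,d\bar x,\qquad F(t)=\int_{\R^2}\Qc_{\delta^\e}u(\bar x,t)\cdot\phi(\bar x)\,d\bar x .
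\]
Then $\norm\gamma_p\le\norm\phi_{p'}\norm u_p$ and $q*\gamma=F-b$, where
\[
 b(t)=\int_{\R^3}Q(z)\int_{\R^2}u(\bar x,t-z_3)\cdot\big(\phi(\bar x+\bar\delta\bar z)-\phi(\bar x)\big)\,d\bar x\,dz .
\]
The inner integral is at most $|\bar z|\norm{\nabla\phi}_{p'}n_u(t-z_3)$ in absolute value. By \eqref{eq:moments}, with the derivative placed on $Q$, we get $|b|\le C_\phi\norm u_p$ and $|b'|\le C_\phi\,m*n_u$. Thus $\norm{b'}_{L^p(0,\tau)}\le o(1)\norm u_p$ by \eqref{eq:small}.

The mean of $F$ over $(0,\tau)$ is $\int_\Omega A_\e u\cdot\phi\,dx$, and $\norm{F'}_{L^p(0,\tau)}\le\norm\phi_{p'}\tau^{1/p}[A_\e u]_\tau$. Now \eqref{eq:1d} yields
\[
 \kappa\Big|\int_\Omega A_\e u\cdot\phi\,dx\Big|\le\big(\norm\phi_{p'}+C_\phi\kappa+o(1)\big)\norm u_p+C_\phi\tau^{1/p}[A_\e u]_\tau .
\]
Lemma~\ref{le:capacity}\,$(ii)$ gives \eqref{eq:test}. Poincar\'e's inequality with a weighted mean then gives \eqref{eq:coercive}, and taking the supremum over $\norm\phi_{p'}\le1$ gives \eqref{eq:lower}.
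\end{proof}

For $v\in L^p(\omega)$, extended by zero, the function $v\otimes g_\tau$ vanishes outside $U_\e$ and has norm $\kappa\norm v_p$. In the singular case, we say that $u_\e$ \emph{converges to $v$ along the profile} if
\[
 \norm{u_\e-v\otimes g_\tau}_{L^p(\R^3)}=o(\kappa).
\]
The next proposition is the main result of this section.

\begin{proposition}[Exact lifting]\label{pr:lifting}
Let $(v_\e)_\e$ be admissible with limit $v$. There are $u_\e\in L^p(\R^3)$ that vanish outside $U_\e$, satisfy $A_\e u_\e=v_\e$, and have any one of the following properties.
\begin{itemize}
\item[$(i)$] In the regular case: $u_\e\to\one_{U_0}u$ in $L^p$, for a prescribed $u\in L^p(\R^3)$ with $A_0u=v$.
\item[$(ii)$] In the singular case: $u_\e$ converges to $v$ along the profile.
\item[$(iii)$] In the singular case: $u_\e\to\one_{U_0}u$ in $L^p$, for an arbitrarily prescribed $u\in L^p(\R^3)$.
\end{itemize}
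\end{proposition}

\begin{proof}
We may ignore the condition on the support and multiply by $\one_{U_\e}$ at the end.

$(i)$ By Lemma~\ref{le:right}, $S_\e v_\e$ converges to some $w$, and $A_0w=v$ by Lemma~\ref{le:averages}. Apply Lemma~\ref{le:null} to $h=u-w$, and set $u_\e=S_\e v_\e+h_\e$.

$(ii)$ Given $\eta>0$, choose an extension $V\in W^{1,p}(\R^2)$ of $v$ with $\norm V_{L^p(\R^2\setminus\omega)}\le\eta$. The extensions $V_\e=V+E(\bar v_\e-v)$ of $\bar v_\e$ are bounded in $W^{1,p}$ and converge to $V$ in $L^p$. We have $\Qc_{\delta^\e}(V_\e\otimes g_\tau)=V_\e\otimes(q*g_\tau)+b_\e$, where
\[
 b_\e(x)=\int_{\R^3}Q(z)\big(V_\e(\bar x-\bar\delta\bar z)-V_\e(\bar x)\big)g_\tau(x_3-z_3)\,dz .
\]
Minkowski's inequality and \eqref{eq:moments} give, for almost every $t$,
\begin{align*}
 \norm{b_\e(\cdot,t)}_{W^{1,p}(\R^2)}&\le2\norm{V_\e}_{W^{1,p}}\,(q*|g_\tau|)(t),\\
 \norm{\partial_3b_\e(\cdot,t)}_{L^p(\R^2)}&\le\norm{\nabla V_\e}_p\,(m*|g_\tau|)(t).
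\end{align*}
Since $q\le m$, Lemma~\ref{le:capacity}\,$(ii)$ shows that $\norm{b_\e}_{W^{1,p}(\R^3)}=o(\kappa)$. By \eqref{eq:R} and the same lemma, also $\norm{R_\tau v_\e}_{W^{1,p}(\R^3)}=o(\kappa)$. The function
\[
 w_\e=V_\e\otimes g_\tau+\Pc_{\delta^\e}(R_\tau v_\e-b_\e)
\]
satisfies $A_\e w_\e=v_\e$ and $\norm{w_\e-v\otimes g_\tau}_p\le(\eta+o(1))\kappa$. As $\eta$ is arbitrary, the distance from $v\otimes g_\tau$ to the set $\{w:A_\e w=v_\e\}$ is $o(\kappa)$.

$(iii)$ For $\varphi\in\Dc$, the sequence $v_\e-A_\e\varphi$ is admissible by \eqref{eq:smooth} and $\tau\to0$. By $(ii)$ it has liftings of norm $O(\kappa)=o(1)$. So the distance from $\varphi$ to $\{w:A_\e w=v_\e\}$ tends to zero. By density, the same is true for every $u\in L^p(\R^3)$.
\end{proof}

\section{Thin films with arbitrary horizons}\label{sec:films}

Let $W\colon\R^{3\times3}\to[0,\infty)$ be continuous with
\[
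 c|F|^p-C\le W(F)\le C(|F|^p+1).
\]
Let $\Wqc$ be the quasiconvex envelope of $\overline W(\bar F)=\min_{a\in\R^3}W(\bar F\,|\,a)$. On $L^p(\Omega)$ we define the local energies
\begin{align*}
 \Jc_\e(v)&=\int_\Omega W\big(\bar\nabla v\,\big|\,\tfrac1\e\partial_3v\big)\,dx&&\text{for }v\in W^{1,p}(\Omega),\\
 \Jc(v)&=\int_\omega\Wqc(\nabla v)\,d\bar x&&\text{for }v\in W^{1,p}(\omega),
\end{align*}
both extended by $+\infty$. We use the classical fact that $\Jc_\e$ $\Gamma$-converges to $\Jc$ in $L^p(\Omega)$ \cite{LeR95,BFF00}. The minimum of $\Jc$ is $|\omega|\min W$, and it is attained at an affine map. Since $\e\le\tau$, the growth condition and Rellich's theorem give:
\begin{equation}\label{eq:rellich}
 \begin{gathered}\text{if $\Jc_\e(v_\e)$ and $\norm{v_\e}_p$ are bounded,}\\ \text{then a subsequence of $(v_\e)_\e$ is admissible.}\end{gathered}
\end{equation}

With the notation \eqref{eq:scaling}, the substitution $u(x)=w(\bar x,\ell x_3)$ gives $(\Qc_\delta w)(\bar x,\e x_3)=A_\e u(x)$. It turns \eqref{eq:physical} into the functional
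\[
 \Ic_\e\colon L^p(\R^3)\to[0,\infty],\qquad
 \Ic_\e(u)=\begin{cases}\Jc_\e(A_\e u)&\text{if }u=0\text{ outside }U_\e,\\ \infty&\text{otherwise.}\end{cases}
\]
For $\delta_3\le\e$ this is exactly the rescaled energy of \cite{EMS26}. The null functions form the space
\[
 N_\e=\{h\in L^p(\R^3):h=0\text{ outside }U_\e,\ A_\e h\text{ is constant}\}.
\]

\begin{theorem}\label{th:main}
Let $p\in(1,\infty)$ and assume \Kp. Let $\delta(\e)\in[0,1]^2$ be any horizons for which $\tau$ and $\delta^\e$ in \eqref{eq:scaling} converge.
\begin{itemize}
\item[$(i)$] The functionals $\Ic_\e$ $\Gamma$-converge in the strong topology of $L^p(\R^3)$ to a functional $\Ic$. It is infinite unless $u=0$ outside $U_0$, and for such $u$,
\[
 \Ic(u)=\begin{cases}\Jc(A_0u)&\text{if }\tau^0>0\text{ or \eqref{eq:trace} holds},\\[2pt] |\omega|\min W&\text{if }\tau^0=0\text{ and \eqref{eq:trace} fails}.\end{cases}
\]
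\item[$(ii)$] Let $\sup_\e\Ic_\e(u_\e)<\infty$. Along a subsequence, there are $h_\e\in N_\e$ and $\bar u\in L^p(\R^2)$ such that
\[
 u_\e-h_\e\to u\quad\text{in }L^p(\R^3),\qquad u(x)=\one_{U_0}(x)\bar u(\bar x).
\]
In the regular case, $\nabla A_\e u_\e\rightharpoonup\nabla A_0u$ in $L^p(\Omega)$. In the singular case one can take $\bar u=0$.
\end{itemize}
\end{theorem}

\begin{remark}[Lower-dimensional model]
For $\tau\equiv1$, Theorem~\ref{th:main} is \cite[Theorem~3.1]{EMS26} under a weaker assumption on the kernel. In the regular case with $\tau^0=0$, the limit depends on $u$ through the trace
\[
 A_0u(\bar x)=\int_{\R^3}Q(z)\,u(\bar x-\bar\delta^0\bar z,-z_3)\,dz .
\]
For the representatives in $(ii)$ we have $A_0u=\bar\Qc_{\bar\delta^0}\bar u$ throughout the regular case. The gradient of this function is the reduced gradient $D_{\bar\rho,\bar\delta^0}\bar u$ of \cite[Lemma~2.7]{EMS26}, so that $\Ic(u)$ equals \eqref{eq:membrane}.

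The change of scaling is needed. If $\tau\to0$ and one rescales by $\e$ instead of $\ell$, boundedness in $L^p$ means $\norm{u_\e}_p\le C\tau^{1/p}$. By \eqref{eq:slice} and \eqref{eq:small}, this forces $A_\e u_\e\to0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Step 1: Compactness.} Let $v_\e$ be $A_\e u_\e$ minus its mean over $\Omega$. By Poincar\'e's inequality and \eqref{eq:rellich}, a subsequence is admissible, with some limit $v$. In the regular case, use Proposition~\ref{pr:translation}\,$(iv)$ to choose $\bar u$ with $\bar\Qc_{\bar\delta^0}\bar u=Ev$. Then $u=\one_{U_0}\bar u$ satisfies $A_0u=v$. In the singular case, let $u=0$.

Proposition~\ref{pr:lifting} provides $w_\e\to u$ that vanish outside $U_\e$ and satisfy $A_\e w_\e=v_\e$. Hence $h_\e=u_\e-w_\e$ belongs to $N_\e$. Moreover, $\nabla A_\e u_\e=\nabla v_\e\rightharpoonup\nabla v$.

\textit{Step 2: Liminf inequality.} We prove it even for weak convergence. Let $u_\e\rightharpoonup u$ in $L^p(\R^3)$. After passing to a subsequence, we may assume that the energies converge to a finite limit. Since $\one_{U_\e}\to\one_{U_0}$ almost everywhere, $u$ vanishes outside $U_0$.

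In the regular case, Lemma~\ref{le:averages} and \eqref{eq:rellich} give $A_\e u_\e\to A_0u$ in $L^p(\Omega)$. Therefore $\liminf\Jc_\e(A_\e u_\e)\ge\Jc(A_0u)$. In the singular case, with $v_\e$ and $v$ as in Step~1, we have $\liminf\Jc_\e(v_\e)\ge\Jc(v)\ge\min\Jc$.

\textit{Step 3: Recovery sequence.} Let $\Ic(u)<\infty$. Put $v=A_0u$ in the regular case, and let $v$ be a minimizer of $\Jc$ in the singular case. Choose $v_\e\to v$ in $L^p(\Omega)$ with $\Jc_\e(v_\e)\to\Jc(v)$. After discarding finitely many terms, this sequence is admissible. Proposition~\ref{pr:lifting}\,$(i)$ or $(iii)$ gives $u_\e\to u$ with $\Ic_\e(u_\e)=\Jc_\e(v_\e)\to\Ic(u)$.
\end{proof}

In the singular case the limit is constant because every admissible sequence can be produced by deformations of norm $O(\kappa)$, and $\kappa\to0$. At the scale $\kappa$ the membrane reappears.

\begin{theorem}\label{th:profile}
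In the setting of Theorem~\ref{th:main}, suppose that $\tau^0=0$ and that \eqref{eq:trace} fails.
\begin{itemize}
\item[$(i)$] With respect to convergence along the profile, $\Ic_\e$ $\Gamma$-converges to the local membrane energy $\Jc$ on $L^p(\omega)$. The limit does not depend on $\rho$ or on $\bar\delta^0$.
\item[$(ii)$] Let $\sup_\e\Ic_\e(u_\e)<\infty$. Along a subsequence, there are $h_\e\in N_\e$ such that $u_\e-h_\e$ converges along the profile to some $v\in W^{1,p}(\omega)$.
\item[$(iii)$] Let $\sup_\e\Ic_\e(u_\e)<\infty$ and $A_\e u_\e\to v$ in $L^p(\Omega)$. Then $\liminf\norm{u_\e}_p/\kappa\ge\norm v_p$. Moreover, $\norm{u_\e}_p/\kappa\to\norm v_p$ if and only if $u_\e$ converges to $v$ along the profile.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: Compactness and recovery sequence.} Repeat Steps 1 and 3 of the previous proof with Proposition~\ref{pr:lifting}\,$(ii)$, now for any $v\in W^{1,p}(\omega)$ in Step~3.

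\textit{Step 2: Liminf inequality.} Let $u_\e$ converge to $v$ along the profile, and assume as before that the energies converge to a finite limit. Then $\norm{u_\e}_p\le C\kappa$. By \eqref{eq:coercive} and \eqref{eq:rellich}, a subsequence of $(A_\e u_\e)_\e$ is admissible, with some limit $\tilde v$. It suffices to show that $\tilde v=v$.

Given $\psi\in C_c^\infty(\omega)$, Proposition~\ref{pr:lifting}\,$(ii)$ provides $z_\e$ with $A_\e z_\e=\psi$ that converge to $\psi$ along the profile. Applying \eqref{eq:lower} to $u_\e-z_\e$ gives
\[
 \norm{\tilde v-\psi}_p\le\lim_{\e\to0}\norm{u_\e-z_\e}_p/\kappa=\norm{v-\psi}_p .
\]
Now let $\psi\to v$ in $L^p(\omega)$.

\textit{Step 3: Proof of $(iii)$.} The inequality is \eqref{eq:lower}. Convergence along the profile clearly implies convergence of the norms. Conversely, let $\norm{u_\e}_p/\kappa\to\norm v_p$. Choose $w_\e$ with $A_\e w_\e=A_\e u_\e$ that converge to $v$ along the profile. Then $\norm{w_\e}_p/\kappa\to\norm v_p$, and by \eqref{eq:lower},
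\[
 \liminf_{\e\to0}\norm{\tfrac12(u_\e+w_\e)}_p/\kappa\ge\norm v_p .
\]
The uniform convexity of $L^p$ yields $\norm{u_\e-w_\e}_p=o(\kappa)$.
\end{proof}

An $L^p$-penalty, like the first stabilization term in \cite{EMS26}, removes the need to subtract null functions. Theorem~\ref{th:profile} determines the weight it must carry. Set $\kappa_\e=1$ in the regular case and $\kappa_\e=\kappa(\tau)$ in the singular case; for fractional kernels, see \eqref{eq:rates}.

\begin{corollary}\label{cor:min}
In the setting of Theorem~\ref{th:main}, let $\lambda>0$, $f\in L^{p'}(\Omega)$, and
\[
 \Gc_\e(u)=\Ic_\e(u)+\lambda\kappa_\e^{-p}\norm u_p^p-\int_\Omega f\cdot A_\e u\,dx .
\]
Let $\Gc_\e(u_\e)-\inf\Gc_\e\to0$. In the regular case, a subsequence of $(u_\e)_\e$ converges strongly in $L^p(\R^3)$ to a minimizer of
\[
 u\mapsto\Ic(u)+\lambda\norm u_p^p-\int_\Omega f\cdot A_0u\,dx .
\]
In the singular case, a subsequence converges along the profile to a minimizer of
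\[
 v\mapsto\Jc(v)+\lambda\int_\omega|v|^p\,d\bar x-\int_\Omega f\cdot v\,dx .
\]
In both cases $\inf\Gc_\e$ converges to the minimum of the limit problem.
\end{corollary}

\begin{proof}
By Lemma~\ref{le:averages} or \eqref{eq:coercive}, we have $\norm{A_\e u}_p\le C([A_\e u]_\tau+\norm u_p/\kappa_\e)$ for small $\e$. Since $p>1$ and $\Gc_\e(0)=|\omega|W(0)$, the quantities $\Ic_\e(u_\e)$, $\norm{u_\e}_p/\kappa_\e$ and $\norm{A_\e u_\e}_p$ are bounded. Along a subsequence, $A_\e u_\e\to v$ in $L^p(\Omega)$. In the regular case we may also assume $u_\e\rightharpoonup u$, and then $v=A_0u$.

The load term converges. The other two terms of $\Gc_\e$ each satisfy a liminf inequality, by the local $\Gamma$-convergence and by weak lower semicontinuity of the norm or \eqref{eq:lower}. Along the recovery sequences constructed above, all three terms converge. Hence the limit is a minimizer, the infima converge, and the penalty term converges to its counterpart in the limit functional. Strong convergence now follows from uniform convexity in the regular case, and from Theorem~\ref{th:profile}\,$(iii)$ in the singular case.
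\end{proof}

\begin{remark}[Other energies and scalings]
The proofs of Theorems~\ref{th:main} and~\ref{th:profile} use only three properties of $\Jc_\e$: the lower bound by $c\norm{(\bar\nabla v\,|\,\e^{-1}\partial_3v)}_p^p-C$, invariance under adding constants, and $\Gamma$-convergence in $L^p(\Omega)$. Because the liftings are exact, no upper bound or continuity of $W$ enters. Both theorems therefore hold for every family with these properties, with $\inf\Jc$ in place of $|\omega|\min W$. This covers, for instance, the bending scaling of \cite{FJM02}.
\end{remark}

We close by showing that the assumption on the kernel cannot be weakened. From here on, \Kp\ is not assumed.

\begin{theorem}\label{th:necessary}
Let $p\in(1,\infty)$ and $W(F)=|F|^p$. The following are equivalent.
\begin{itemize}
\item[$(a)$] The kernel satisfies \Kp.
\item[$(b)$] For all horizons $\delta(\e)\in[0,1]^2$, every sequence of bounded energy has a subsequence that converges in $L^p(\R^3)$ after subtraction of elements of $N_\e$.
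\item[$(c)$] The same holds for all horizons with $\delta_3\le\e$.
\end{itemize}
For $p=2$, they are also equivalent to \eqref{eq:fourier}.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} and Lemma~\ref{le:kernels}, it remains to derive $(a)$ from $(c)$. In $(c)$ we have $\tau=1$ and $A_\e u=\Qc_{\delta^\e}u|_\Omega$. We work with scalar functions, regarded as first components, and take $\e_k=1/k$.

\textit{Step 1: The Fourier condition.} Suppose that \eqref{eq:fourier} fails. The function $t\mapsto\widehat Q(te_1)$ is real analytic, so its zeros are isolated. Hence there are $t_k\to\infty$ and $\bar\delta_k\in(0,1]$ such that the numbers
\[
 a_k=t_k\widehat Q(\bar\delta_kt_ke_1)
\]
are nonzero and bounded. Indeed, either let $\bar\delta_kt_k$ approach a zero quickly enough, or take $\bar\delta_k=1$.

Use the horizons $(\bar\delta_k,0)$ and write $\Qc_k=\Qc_{(\bar\delta_k,0)}$. The functions $a_k^{-1}\cos(t_kx_1)\one_{U_{\e_k}}$ have the averages $t_k^{-1}\cos(t_kx_1)$, and thus bounded energy. By $(c)$, along a subsequence there are $w_k$ converging in $L^p$ with
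\[
 \Qc_kw_k=t_k^{-1}\cos(t_kx_1)+c_k\quad\text{on }\Omega .
\]
The constants $c_k$ are bounded. Let $\phi\in C_c^\infty(\Omega)$ have integral $2$, and put $\psi_k=t_k\cos(t_kx_1)\phi$. Then
\begin{equation}\label{eq:pairing}
 \int_{\R^3}w_k\,\Qc_k\psi_k\,dx=\int_\Omega\psi_k\,\Qc_kw_k\,dx\to1 .
\end{equation}

On the other hand, $\Qc_k\psi_k(x)$ is the real part of
\[
 e^{it_kx_1}\Big(a_k\phi(x)+t_k\int_{\R^3}e^{-it_k\bar\delta_kz_1}Q(z)\big(\phi(\bar x-\bar\delta_k\bar z,x_3)-\phi(x)\big)\,dz\Big).
\]
An integration by parts in $z_1$ bounds the second term in the bracket by $(\norm\rho_1+\norm Q_1)\norm{\nabla\phi}_\infty$. So the functions $\Qc_k\psi_k$ are uniformly bounded and supported in a fixed ball. They tend to zero as distributions, as two integrations by parts in $x_1$ show. Hence $\Qc_k\psi_k\rightharpoonup0$ in $L^{p'}$, which contradicts \eqref{eq:pairing}.

Thus \eqref{eq:fourier} holds. As in Proposition~\ref{pr:translation}, $\Qc$ is injective on $L^p$ and has an inverse $\Pc$ on the Schwartz space. The derivatives of $(1+|\xi|^2)^{-5}/\widehat Q(\xi)$ up to order four are integrable, so this function is the Fourier transform of an $L^1$-function. Therefore
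\begin{equation}\label{eq:loss}
 \norm{\Pc f}_p\le C\norm f_{W^{10,p}}\quad\text{for all }f\in C_c^\infty(\R^3).
\end{equation}

\textit{Step 2: Local solvability.} Write
\[
 \norm f_{\eta,M}=\eta\norm{\bar\nabla f}_p+M(\norm f_p+\norm{\partial_3f}_p).
\]
We claim that for each $\eta>0$ there is $M$ with the following property: for every $f\in C_c^\infty(\Omega)$ there is $w\in L^p(\R^3)$ with $\Qc w=f$ on $\Omega$ and $\norm w_p\le\norm f_{\eta,M}$.

Otherwise there are $f_k$ with $\norm{f_k}_{\eta,k}=1$ for which every solution has norm greater than $1$. Use the horizons $(1,\e_k)$, so that $\delta^\e=(1,1)$ and $U_\e=U$ are fixed. The functions $\one_U\Pc f_k$ have bounded energy. By $(c)$, along a subsequence there are $w_k\to w$ in $L^p$ with $\Qc w_k=f_k+c_k$ on $\Omega$. Since $f_k\to0$ in $L^p$, the constants $c_k$ converge to some $c$, and $\Qc w=c$ on $\Omega$. Then $w_k-w-(c_k-c)\one_U$ is a solution for $f_k$ that tends to zero, a contradiction.

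\textit{Step 3: The global estimate.} Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open cube $B$. Choose a lattice $(x_j)_j$ and $\theta\in C_c^\infty(B)$ such that the translates $\theta_j=\theta(\cdot-x_j)$ sum to $1$, and set $\chi_j=\chi(\cdot-x_j)$.

Let $f\in C_c^\infty(\R^3)$. Step~2 and translation invariance give functions $w_j$, only finitely many of them nonzero, with $\chi_j\Qc w_j=\theta_jf$ and
\[
 \Big(\sum_j\norm{w_j}_p^p\Big)^{1/p}\le C\norm f_{\eta,M'} .
\]
Here $M'$ depends on $\eta$, but $C$ does not. Put $w=\sum_j\chi_jw_j$ and $b=\sum_j\Cc_{\chi_j}w_j$. The supports in each sum have bounded overlap, so Lemma~\ref{le:comm} gives
\begin{equation}\label{eq:parametrix}
 \Qc w=f+b,\qquad\norm w_p+\norm b_{W^{1,p}}\le C\norm f_{\eta,M'} .
\end{equation}

First take $\eta=1$. Split $\rho=\rho_1+\rho_2$, where $\rho_2\in C_c^\infty(B_1\setminus\{0\})$ is radial and $\norm{\rho_1}_1$ is small. This splits $b=b_1+b_2$. By Lemma~\ref{le:comm}, we can choose $\rho_2$ independently of $f$ so that $\norm{b_1}_{W^{1,p}}\le\frac14\norm f_{W^{1,p}}$. The averaging kernel of $\rho_2$ is smooth, so $b_2\in C_c^\infty(\R^3)$ and $\norm{b_2}_{W^{10,p}}\le C\norm f_{W^{1,p}}$. By \eqref{eq:loss}, the function $\tilde w=w-\Pc b_2$ satisfies
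\[
 \norm{\tilde w}_p\le C\norm f_{W^{1,p}},\qquad\norm{f-\Qc\tilde w}_{W^{1,p}}\le\tfrac14\norm f_{W^{1,p}} .
\]
By density, such a $\tilde w$ exists for every $f\in W^{1,p}(\R^3)$, with $\frac12$ in place of $\frac14$. Iterating and summing a geometric series, we see that every $f\in W^{1,p}(\R^3)$ has a preimage under $\Qc$ of $L^p$-norm at most $C\norm f_{W^{1,p}}$.

Now let $\eta>0$ be arbitrary and $u\in C_c^\infty(\R^3)$. Apply \eqref{eq:parametrix} to $f=\Qc u$, and let $w'$ be the preimage of $b$ just constructed. Then $u=w-w'$ by injectivity. Hence $\norm u_p\le C\norm{\Qc u}_{\eta,M'}$ with $C$ independent of $\eta$, which is \Kp.
\end{proof}

\end{document}
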